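\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\cA{\mathcal{A}}

\title{The Birkhoff--Lewis conjecture for bipartite planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1946, Birkhoff and Lewis proved that the chromatic polynomial of a planar graph is positive at every real $q\ge5$, and conjectured that this holds at every real $q\ge4$. We prove their conjecture for bipartite planar graphs, and more generally for planar graphs which become bipartite when two adjacent vertices are deleted. The proof adapts an idea of Ray and Spinka \cite{RS}: for $q\ge4$, the Baxter--Kelland--Wu height function has real weights, and certain changes of sign in the parameters affect it only at the boundary. We use neither reducible configurations nor the four color theorem.
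\end{abstract}

\section{Main results}

Let $G=(V,E)$ be a finite simple graph. Its \emph{chromatic polynomial} is
\[ P_G(q)=\sum_{A\subset E}(-1)^{|A|}q^{k(A)}, \]
where $k(A)$ is the number of connected components of $(V,A)$. When $q$ is a positive integer, $P_G(q)$ counts the proper $q$-colorings of $G$. For other $q$ it is the partition function of a random-cluster model with a negative edge weight, and even its sign is hard to predict.

Birkhoff and Lewis \cite{BL} showed that $P_G(q)>0$ for every planar graph $G$ and every real $q\ge5$ (see also \cite{Th,Wo97}). They conjectured that the same is true for every real $q\ge4$. The case $q=4$ is the four color theorem \cite{AH}, while the interval $(4,5)$ remains open. The number $4$ cannot be lowered, since Royle \cite{Ro} found planar graphs with real chromatic roots arbitrarily close to it.

The problem is not made trivial by assuming that $G$ is bipartite. Positivity at the integers $q\ge2$ is then obvious, but complete bipartite graphs have arbitrarily large real chromatic roots \cite{Wo77}, so planarity has to be used. Moreover, the induction of Birkhoff and Lewis does not stay within the bipartite graphs. The study of square-lattice strips by Salas and Sokal \cite{SS} and by Jacobsen and Salas \cite{JS} led to the conjecture that bipartite planar graphs have $P_G(q)>0$ already for $q\ge3$; see also the survey \cite{Ja}. To our knowledge, however, the best published threshold for this class is still $5$. We prove the bipartite case of the Birkhoff--Lewis conjecture.

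\begin{thm}\label{thm:main}
Let $G$ be a bipartite planar graph with $n$ vertices and $m$ edges. For every real $q\ge4$,
\begin{equation}\label{eq:main}
P_G(q)\ge q^n\big(1-\tfrac1q\big)^m>0,
\end{equation}
and, for every edge $e$,
\begin{equation}\label{eq:edge}
\big(1-\tfrac1q\big)P_{G-e}(q)\le P_G(q)\le P_{G-e}(q).
\end{equation}
Moreover, all coefficients of the polynomial $u\mapsto P_G(4+u)$ are non-negative.
\end{thm}

For integer $q$, the inequalities \eqref{eq:main} and \eqref{eq:edge} are known for all bipartite graphs \cite{FS,CL}. Their proofs exchange two colors, which has no meaning for other $q$. One consequence of \eqref{eq:edge} is that $\log P_G(q)$ is subadditive on rectangles in $\Z^2$. Hence the entropy per site of $q$-colorings of the square lattice exists for every real $q\ge4$.

The argument tolerates any number of odd cycles, provided that they all meet a small clique. Write $(q)_j:=q(q-1)\cdots(q-j+1)$, with $(q)_0:=1$.

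\begin{thm}\label{thm:clique}
Let $G$ be a planar graph and let $K$ be a set of $j\ge0$ pairwise adjacent vertices such that $G-K$ is bipartite, with $n'$ vertices and $m'$ edges. If $j\le2$ and $q\ge4$, or if $j=3$ and $q\ge\frac92$, then
\begin{equation}\label{eq:clique}
P_G(q)\ge (q)_j\,(q-j)^{n'}\Big(1-\frac1{q-j}\Big)^{m'}>0 .
\end{equation}
\end{thm}

Birkhoff and Lewis stated their conjecture for triangulations, in a quantitative form which includes the bound \eqref{eq:BL} below. We obtain this bound for a family which contains the barycentric subdivision of every polyhedron.

\begin{thm}\label{thm:tri}
Let $T$ be a plane triangulation with $n$ vertices. Suppose that $T$ has a proper $3$-coloring in which all vertices of one color have degree $4$. Then, for every real $q\ge4$,
\begin{equation}\label{eq:BL}
P_T(q)\ge q(q-1)(q-2)(q-3)^{n-3}.
\end{equation}
\end{thm}

Below $4$ we have only partial information. Let $B_p:=4\cos^2(\pi/p)$ be the Beraha numbers. A graph is \emph{$k$-outerplanar} if it has a plane embedding which is exhausted after $k$ rounds of deleting all vertices on the outer face.

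\begin{thm}\label{thm:below}
Let $G$ be a bipartite planar graph. Then \eqref{eq:main} also holds when $q=B_p$ for an integer $p\ge4$, and when $G$ is $k$-outerplanar and $q>B_{2k+1}$.
\end{thm}

We stress that we prove neither the Birkhoff--Lewis conjecture for general planar graphs, nor the conjectured positivity for bipartite planar graphs on all of $[3,4)$. Remark~\ref{rem:limits} explains where the method stops.

\bigskip

The proofs rest on the Baxter--Kelland--Wu (BKW) representation \cite{TL,BKW} of the planar random-cluster model by a height function. Ray and Spinka \cite{RS} used it to give a short proof that the phase transition of the random-cluster model on $\Z^2$ is discontinuous for $q>4$. Their starting point is that $\sqrt q=e^\lambda+e^{-\lambda}$ with $\lambda$ real, and that the height function notices the change $\lambda\mapsto-\lambda$ only through the boundary condition. We apply this idea to a second change of sign. With a negative edge weight, exactly one type of local configuration of the height function acquires a negative weight. We show that the total sign depends only on the heights of the faces of odd degree, and we choose a boundary condition which fixes these heights. The symmetry $\lambda\mapsto-\lambda$ then yields the statement about coefficients.

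Two ingredients are classical. Height functions with values in a general graph go back to Pasquier \cite{Pa}, and were used to study chromatic roots by Saleur \cite{Sa}. Removing a sign by parity is familiar from the six-vertex model on the square lattice \cite{Ba} and from Marshall's rule for quantum antiferromagnets \cite{Ma}. A related positivity result, for the polynomials of positive links, is due to Cromwell and Morton \cite{CM}.

We now state the representation from which everything follows. For $\theta\in[0,1]^E$, let
\[ Z_G(q,\theta):=\sum_{A\subset E}q^{k(A)}\prod_{e\in A}(-\theta_e). \]
Thus $P_G(q)=Z_G(q,1)$, and setting $\theta_e=0$ amounts to deleting $e$.

Fix $q>0$. Heights take values in a tree $\Gamma$, which is one of the following: the line $\Z$; a segment $\{1,\dots,p-1\}$ with $p\ge3$; or the half-line $\{1,2,\dots\}$ with $j\ge0$ additional leaves $\ell_1,\dots,\ell_j$ attached to $1$. In the first two cases we put $j=0$. We are also given a function $S\colon\Gamma\to\R$ with $S(\ell_i)=1$ for all $i$, and
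\begin{equation}\label{eq:eigen}
\sum_{b\sim a}S(b)=\sqrt q\,S(a)\qquad\text{for all }a\in\Gamma .
\end{equation}

Let $G$ be a connected plane graph with $n$ vertices, $m$ edges and set of faces $F$. Fix a face $r$ and a set $K=\{x_1,\dots,x_j\}$ of pairwise adjacent vertices incident to $r$. A \emph{height function} is a map $h\colon V\cup F\to\Gamma$ such that $h(r)=1$, $h(x_i)=\ell_i$ for all $i$, and $h(x)\sim h(f)$ whenever a vertex $x$ is incident to a face $f$. There are finitely many height functions, and the height of a face is always an odd integer. We assume that
\begin{equation}\label{eq:pos}
\text{$S$ is positive at $h(x)$ and its neighbors, for all height functions $h$ and all $x\in V$.}
\end{equation}

Consider an edge $e$ with endpoints $x,y$, and let $f,g$ be the (possibly equal) faces on its two sides. Since $\Gamma$ has no $4$-cycle, either $h(x)=h(y)$ or $h(f)=h(g)$. Define
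\[
w_e(h):=\begin{cases}
\dfrac1{S(h(f))} &\text{if }h(x)\ne h(y)\quad\text{(type a)},\\[10pt]
\dfrac{\theta_e}{\sqrt q\,S(h(x))} &\text{if }h(f)\ne h(g)\quad\text{(type b)},\\[10pt]
\dfrac1{S(h(f))}-\dfrac{\theta_e}{\sqrt q\,S(h(x))} &\text{otherwise}\quad\text{(type c)},
\end{cases}
\]
and
\[ W(h):=\frac{\sqrt q^{\,n}}{S(h(r))^2}\prod_{z\in V\cup F}S(h(z))\prod_{e\in E}w_e(h). \]

\begin{thm}\label{thm:rep}
In the above setting, suppose that $G-K$ is bipartite and that $\theta_e=1$ for every edge with both endpoints in $K$. Then $W(h)\ge0$ for every height function $h$, and
\[ Z_G(q,\theta)=(q)_j\sum_hW(h). \]
\end{thm}

In Section~\ref{sec:deduce} we derive Theorems~\ref{thm:main}--\ref{thm:below} by choosing $\Gamma$ and $S$ suitably. Theorem~\ref{thm:rep} is proved in Section~\ref{sec:BKW}.

\section{Deducing Theorems~\ref{thm:main}--\ref{thm:below} from Theorem~\ref{thm:rep}}\label{sec:deduce}

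We take $\theta\equiv1$ unless stated otherwise. We will repeatedly use Euler's formula $n-m+|F|=2$. For $q\ge4$, let $t=e^\lambda\ge1$ be defined by $t+t^{-1}=\sqrt q$.

Most of our lower bounds come from a single term. Suppose that $\Gamma$ is a segment or a half-line and that $S(1)=\sqrt q$. Then $S(2)=q-j$ by \eqref{eq:eigen}. Let $h_0$ be the height function which equals $1$ on all faces and $2$ on $V\setminus K$. An edge meeting $K$ is of type a and has weight $1/\sqrt q$. Every other edge is of type c and has weight $(1-\frac1{q-j})/\sqrt q$. The powers of $\sqrt q$ cancel by Euler's formula, and so
\begin{equation}\label{eq:flat}
W(h_0)=(q-j)^{n'}\Big(1-\frac1{q-j}\Big)^{m'},
\end{equation}
where $n'$ and $m'$ are the numbers of vertices and edges of $G-K$.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We may assume that $G$ is connected. Indeed, $P_G$ is multiplicative over components, and a component not meeting $K$ is covered by the case $j=0$, which gives a stronger bound than is needed.

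We may also assume that all vertices of $K$ are incident to one face $r$. This is automatic for $j\le2$. If $K$ is a separating triangle, let $G_1$ and $G_2$ be the parts of $G$ on its two sides, both including $K$. Then $P_G/(q)_3=(P_{G_1}/(q)_3)\cdot(P_{G_2}/(q)_3)$, and $K$ bounds a face in each part.

Let $\Gamma$ be the half-line with $j$ leaves. Set $s_0:=j$, $s_1:=\sqrt q$ and $s_{k+1}:=\sqrt q\,s_k-s_{k-1}$ for $k\ge1$. The function given by $S(\ell_i)=1$ and $S(k)=s_k$ for $k\ge1$ satisfies \eqref{eq:eigen}. Since $\sqrt q=t+t^{-1}$,
\[ s_{k+1}-t^{-1}s_k=t\,(s_k-t^{-1}s_{k-1})=t^k\,(s_1-t^{-1}s_0)=t^{k-1}(t^2+1-j). \]
This is non-negative if $j\le2$. It is also non-negative if $j=3$ and $t^2\ge2$, that is, $q\ge\frac92$. Hence $s_k\ge t^{1-k}\sqrt q>0$ for all $k\ge1$, and \eqref{eq:pos} holds. By Theorem~\ref{thm:rep}, $P_G(q)\ge(q)_jW(h_0)$, which is \eqref{eq:clique} by \eqref{eq:flat}.
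\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound \eqref{eq:main} is the case $j=0$ of Theorem~\ref{thm:clique}. For the remaining statements we may assume that $G$ is connected and has an edge.

We first prove \eqref{eq:edge}. The graph $G/e$, with parallel edges merged, is planar and becomes bipartite when the contracted vertex is deleted. Thus $P_{G/e}(q)>0$ by Theorem~\ref{thm:clique}, and the upper bound follows from $P_G=P_{G-e}-P_{G/e}$.

For the lower bound, take $\Gamma$ and $S$ as in the previous proof, with $j=0$. Let $r$ be the face on one side of $e$ and $g$ the face on the other. Both endpoints of $e$ have height $2$, so that $h(g)\in\{1,3\}$. We compare the sums in Theorem~\ref{thm:rep} for $\theta_e=0$ and for $\theta_e=1$. If $h(g)=1$, then passing from $\theta_e=0$ to $\theta_e=1$ multiplies $W(h)$ by $1-\frac1q$. If $h(g)=3$, then $W(h)$ vanishes for $\theta_e=0$ and is non-negative for $\theta_e=1$. Summing over $h$ gives the lower bound.

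We turn to the coefficients. Take $\Gamma=\Z$ and $S(k)=t^k$, which is the original choice of BKW. Checking the three types, and using $\sqrt q\,t^{h(x)}-t^{h(f)}=t^{2h(x)-h(f)}$ for type c, we find that
\[ w_e(h)=\sqrt q^{\,-\1\{h(x)=h(y)\}}\;t^{\frac12(h(x)+h(y))-h(f)-h(g)} . \]
Let $a(h)$ be the number of edges of type a. Let $\deg f$ be the length of the boundary walk of a face $f$. Then
\[ W(h)=\sqrt q^{\,n-m+a(h)}\,t^{N(h)},\qquad N(h):=\sum_{x\in V}\big(1+\tfrac12\deg x\big)h(x)+\sum_{f\in F}c_f\,h(f), \]
where $c_f:=1-\deg f-2\cdot\1\{f=r\}$. Each $c_f$ is odd, as $G$ is bipartite. The coefficients of the linear form $N$ add up to $n-m+|F|-2=0$, so this expression for $W$ is unchanged when a constant is added to $h$. We may therefore replace the normalization $h(r)=1$ by $h(x_0)=0$, where $x_0$ is a fixed vertex.

We now fix the restriction $H$ of $h$ to $V$, which takes even values, and sum over the heights of the faces. Call a face \emph{flat} if $H$ is constant on its vertices. The height of a flat face is this constant plus or minus $1$, and these choices can be made independently. On any other face, $H$ takes exactly two values and the height of the face is their average. Let $\nu(H)$ be the number of non-flat faces and put $C_k:=t^k+t^{-k}$. Using $n-m=2-|F|$, we obtain
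\begin{equation}\label{eq:vertexsum}
P_G(q)=q\sum_H\sqrt q^{\,a(H)-\nu(H)}\;t^{M(H)}\prod_{f\text{ flat}}\frac{C_{c_f}}{\sqrt q}.
\end{equation}
Here $M(H)\in\Z$ is the value of $N$ when each face is assigned the average of the largest and smallest values of $H$ on it. Note that $a(H)\ge\nu(H)$. Indeed, the boundary walk of a non-flat face traverses edges of type a at least twice, while each edge is traversed exactly twice in total.

The map $H\mapsto-H$ preserves the range of summation, the set of flat faces and $a(H)$, and it reverses the sign of $M(H)$. This is the symmetry $\lambda\mapsto-\lambda$. It allows us to replace $t^{M(H)}$ in \eqref{eq:vertexsum} by $\frac12C_{M(H)}$.

Now $C_0=2$, $C_{-k}=C_k$, and for $k\ge1$ the Chebyshev factorization reads
\[ C_k=\prod_{i=1}^k\Big(\sqrt q-2\cos\frac{(2i-1)\pi}{2k}\Big). \]
Write $q=4+u$. Two opposite roots $\pm2\cos\alpha$ combine into the factor $u+4\sin^2\alpha$. Hence $C_k$ for even $k$, and $C_k/\sqrt q$ for odd $k$, are polynomials in $u$ with non-negative coefficients. It follows from \eqref{eq:vertexsum} that
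\[ P_G(4+u)=R_1(u)+\sqrt{4+u}\,R_2(u)\qquad\text{for all }u\ge0, \]
where $R_1$ and $R_2$ are polynomials with non-negative coefficients. Since $\sqrt{4+u}$ is not a rational function, $R_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let $U$ be the color class of vertices of degree $4$ and let $N:=|U|$. Every triangle of $T$ contains exactly one vertex of $U$, so $n=2N+2$ and $N\ge2$. The graph $Q:=T-U$ is a bipartite quadrangulation with $N$ faces and $N+2$ vertices.

Put $u:=q-4$, and suppose for a moment that $q$ is an integer. Given a proper coloring of $Q$, the number of colors available at a vertex of $U$ is $u$ plus the number of monochromatic diagonals of the surrounding face (for $q=4$ this was used in \cite{DHJSS}). Expanding the product over the faces gives
\[ P_T(q)=\sum_Du^{N-|D|}P_{Q/D}(q). \]
Here $D$ ranges over the sets of diagonals with at most one in each face, and $Q/D$ is obtained by identifying the endpoints of each diagonal in $D$ and merging parallel edges. This is a polynomial identity, so it holds for all $q$. Each $Q/D$ is planar and bipartite, and has at least $N+2-|D|\ge2$ vertices.

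A bipartite planar graph with $\nu\ge3$ vertices has at most $2\nu-4$ edges. By \eqref{eq:main} and $(q-1)^2\ge q(q-2)$, its chromatic polynomial is at least $q(q-1)^2(q-2)^{\nu-3}$ for $q\ge4$. The weaker bound $q(q-1)(q-2)^{\nu-2}$ holds for all $\nu\ge2$. We use the first bound for $D=\emptyset$ and the second for all other $D$. With $y:=q-3\ge1$, so that $u(q-2)=y^2-1$, this gives
\[ \frac{P_T(q)}{q(q-1)}\ge(y^2+1)^N+(y-1)(y^2-1)^{N-1}. \]
The first term is at least $y^{2N}+Ny^{2N-2}$. By Bernoulli's inequality, the second is at least
\[ (y-1)\big(y^{2N-2}-(N-1)y^{2N-4}\big)\ge y^{2N-1}-Ny^{2N-2}. \]
Their sum is therefore at least $(y+1)y^{2N-1}=(q-2)(q-3)^{n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
We may assume that $G$ is connected and that $q=4\cos^2\gamma$ with $0<\gamma<\pi/2$. Take $j=0$ and $S(i)=\sqrt q\,\sin(i\gamma)/\sin\gamma$. By Theorem~\ref{thm:rep} and \eqref{eq:flat}, it suffices to choose $\Gamma$ and $r$ so that \eqref{eq:eigen} and \eqref{eq:pos} hold.

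If $\gamma=\pi/p$, take $\Gamma=\{1,\dots,p-1\}$. Then $S$ is positive on $\Gamma$, and \eqref{eq:eigen} holds at the endpoints because $\sin0=\sin(p\gamma)=0$.

If $G$ is $k$-outerplanar and $\gamma<\pi/(2k+1)$, take $\Gamma$ to be the half-line and $r$ to be the outer face. A vertex deleted in the first round has height $2$. A vertex deleted in a later round shares a face of $G$ with a vertex deleted earlier. Hence all vertices have height at most $2k$. Since $S(i)>0$ for $1\le i\le2k+1$, condition \eqref{eq:pos} holds.
\end{proof}

\section{The BKW representation and proof of Theorem~\ref{thm:rep}}\label{sec:BKW}

We work in the setting described before Theorem~\ref{thm:rep}, and assume that $\theta_e=1$ for the edges inside $K$. Section~\ref{sec:fk} removes these edges from the random-cluster expansion. Section~\ref{sec:loops} counts loops by means of height functions, and Section~\ref{sec:signed} combines the two into a signed formula. Bipartiteness is used only in Section~\ref{sec:proof}.

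\subsection{The random-cluster expansion}\label{sec:fk}

Let $\cA$ be the collection of sets $A\subset E$ for which $x_1,\dots,x_j$ lie in distinct components of $(V,A)$. When $j\le1$, this is no restriction.

\begin{lemma}\label{lem:fk}
We have
\[ Z_G(q,\theta)=\frac{(q)_j}{q^j}\sum_{A\in\cA}q^{k(A)}\prod_{e\in A}(-\theta_e). \]
\end{lemma}

\begin{proof}
Both sides are polynomials in $q$, so we may assume that $q$ is a positive integer. Then
\[ Z_G(q,\theta)=\sum_{\sigma\colon V\to\{1,\dots,q\}}\ \prod_{e=xy\in E}\big(1-\theta_e\1\{\sigma(x)=\sigma(y)\}\big). \]
The factors of the edges inside $K$ restrict the sum to maps $\sigma$ which are injective on $K$. Expand the product of the remaining factors. The term indexed by $A$ counts the maps which are injective on $K$ and constant on the components of $(V,A)$. There are $(q)_j\,q^{k(A)-j}$ such maps if $A\in\cA$, and none otherwise.
\end{proof}

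\subsection{Loops and height functions}\label{sec:loops}

We recall the loop representation (see, e.g., \cite[Chapter~6]{Gr}), viewing $G$ as drawn on the sphere. Given $A\subset E$, let $A^*$ be the set of edges dual to those of $E\setminus A$. The components of $(V,A)$ and of $(F,A^*)$ are called \emph{clusters}. They are separated by disjoint simple loops on the medial graph. Each region in the complement of the loops contains exactly one cluster and deformation retracts onto it. Two clusters lie on the two sides of a loop if and only if one contains a vertex and the other contains a face incident to that vertex.

Since the loops are disjoint simple curves on the sphere, the clusters are the nodes of a tree $\mathcal T_A$ whose edges are the loops. A region bounded by $d$ loops has Euler characteristic $2-d$. Thus every cluster $C$ satisfies
\begin{equation}\label{eq:chi}
2-\deg_{\mathcal T_A}(C)=\#\{\text{vertices of }C\}-\#\{\text{edges of }C\}.
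\end{equation}
Let $L(A)$ be the number of loops. The graph $(V,A)$ has $|A|-n+k(A)+1$ faces, and each contains one dual cluster. As $L(A)$ is one less than the total number of clusters,
\begin{equation}\label{eq:euler}
2k(A)=L(A)+n-|A| .
\end{equation}

Say that a height function $h$ is \emph{compatible} with $A$, written $h\sim A$, if it is constant on every cluster. For an edge $e$, let $x_e$ be one of its endpoints and $f_e$ one of the faces beside it. For $h\sim A$, define
\[ W_A(h):=\frac1{S(h(r))^2}\prod_{z\in V\cup F}S(h(z))\prod_{e\in A}\frac1{S(h(x_e))}\prod_{e\notin A}\frac1{S(h(f_e))}. \]

\begin{lemma}\label{lem:loops}
If $A\notin\cA$, then no height function is compatible with $A$. If $A\in\cA$, then
\[ \sum_{h\sim A}W_A(h)=q^{-j}\sqrt q^{\,L(A)} . \]
\end{lemma}

\begin{proof}
The first statement holds because $x_1,\dots,x_j$ have distinct heights.

Let $A\in\cA$, and root $\mathcal T_A$ at the cluster containing $r$. The clusters of $x_1,\dots,x_j$ are distinct children of the root; call them \emph{pinned}. The height functions compatible with $A$ are exactly the graph homomorphisms from $\mathcal T_A$ to $\Gamma$ which send the root to $1$ and the cluster of $x_i$ to $\ell_i$ for each $i$. Grouping the factors of $W_A(h)$ by cluster and using \eqref{eq:chi}, we get
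\[ W_A(h)=\frac1{S(h(r))^2}\prod_CS(h(C))^{2-\deg_{\mathcal T_A}(C)}=\prod_{C\ne\text{root}}\frac{S(h(C))}{S(h(\text{parent of }C))}. \]
We sum over the heights of the non-root clusters one at a time, treating children before their parents. By \eqref{eq:eigen}, a cluster which is not pinned contributes $\sqrt q$, whatever the height of its parent. A pinned cluster contributes $S(\ell_i)/S(1)$, which equals $\sqrt q/q$ by \eqref{eq:eigen} at $\ell_i$. There are $L(A)$ non-root clusters, of which $j$ are pinned.
\end{proof}

When $\Gamma=\Z$ and $S(k)=e^{\lambda k}$, the last proof describes heights which go up or down across each loop with probabilities proportional to $e^{\lambda}$ and $e^{-\lambda}$. This is the biased walk along nested clusters used in \cite{RS}. The other choices of $\Gamma$ reflect the walk at a wall.

\subsection{The signed BKW formula}\label{sec:signed}

Let $b(h)$ be the number of edges of type b.

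\begin{proposition}\label{prop:signed}
Whether or not $G-K$ is bipartite,
\[ Z_G(q,\theta)=(q)_j\sum_h(-1)^{b(h)}W(h). \]
\end{proposition}

\begin{proof}
For an edge $e=xy$ with faces $f,g$ on its sides, set
\[ \tilde w_e(h):=\frac{\1\{h(f)=h(g)\}}{S(h(f))}-\frac{\theta_e}{\sqrt q}\cdot\frac{\1\{h(x)=h(y)\}}{S(h(x))}. \]
This equals $w_e(h)$ for types a and c, and $-w_e(h)$ for type b. Hence $(-1)^{b(h)}W(h)$ is obtained from $W(h)$ by replacing each $w_e$ with $\tilde w_e$. Expand $\prod_e\tilde w_e(h)$, and let $A$ be the set of edges at which the second term is chosen. The product of the indicators is $\1\{h\sim A\}$. By Lemma~\ref{lem:loops} and \eqref{eq:euler},
\begin{align*}
\sum_h(-1)^{b(h)}W(h)
&=\sum_{A\subset E}\sqrt q^{\,n-|A|}\prod_{e\in A}(-\theta_e)\sum_{h\sim A}W_A(h)\\
&=q^{-j}\sum_{A\in\cA}q^{k(A)}\prod_{e\in A}(-\theta_e).
\end{align*}
The proposition now follows from Lemma~\ref{lem:fk}.
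\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}\label{sec:proof}

Fix a height function $h$. We first check that $W(h)\ge0$. By \eqref{eq:pos}, only the edges of type c need attention. For such an edge, $h(f)$ is a neighbor of $h(x)$ in $\Gamma$. Thus \eqref{eq:eigen} and \eqref{eq:pos} give
\[ \sqrt q\,S(h(x))\ge S(h(f))\ge\theta_e\,S(h(f)), \]
which says that $w_e(h)\ge0$.

By Proposition~\ref{prop:signed}, it remains to show that $b(h)$ is even. Call a face \emph{black} if its height is congruent to $3$ modulo $4$. The heights of the two faces beside an edge are odd integers with a common neighbor in $\Gamma$, so they are equal or differ by $2$. Hence an edge is of type b if and only if exactly one of its two sides is black. Counting the black sides of all edges, we get
\begin{equation}\label{eq:parity}
b(h)\equiv\sum_{f\text{ black}}\deg f\pmod 2 .
\end{equation}
A face incident to some $x_i\in K$ has height $1$, since $1$ is the only neighbor of $\ell_i$. The boundary of a black face is therefore a closed walk in $G-K$. As $G-K$ is bipartite, this walk has even length. Thus $b(h)$ is even.
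\qed

\begin{remark}\label{rem:limits}
For an arbitrary connected planar graph and $q\ge4$, Proposition~\ref{prop:signed} and \eqref{eq:parity} show that $P_G(q)$ is a positive multiple of the expectation of
\[ (-1)^{\#\{\text{black faces of odd degree}\}} \]
under the probability measure proportional to $W$. The full Birkhoff--Lewis conjecture is thus a correlation inequality for a height function with non-negative weights. We do not know how to prove this inequality when the odd faces are spread throughout the graph.

For $q<4$ the obstacle is different. Equation \eqref{eq:eigen} then has no positive solution on the line or on the half-line without leaves, and it has one on a segment only at the Beraha numbers. The remaining values in $[3,4)$ seem to require a further idea, even for bipartite graphs.
\end{remark}

\end{document}
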